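\documentclass[USenglish,a4paper,11pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\lcm}{\operatorname{lcm}}

\title{About the Chv\'atal Rank of Block-Structured IPs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how many rounds of Chv\'atal--Gomory cuts are needed to reach the integer hull of a block-structured integer program (IP). The classical bound of Cook, Gerards, Schrijver and Tardos grows exponentially with the number of variables.

For $2$-stage stochastic IPs we remove this dependency altogether. With $s$ first-stage variables, $r$ equations per scenario and entries bounded by $\Delta$, the integer hull is reached after $2^{(2r\Delta+1)^{O(rs^2)}}$ rounds, for any number of scenarios, any number of second-stage variables and any right-hand side. A doubly exponential number of rounds is necessary. For multi-stage stochastic IPs we prove triply exponential upper and lower bounds.

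For $n$-fold IPs the situation is different. The facets of the integer hull always have bounded coefficients, but the number of rounds can be linear in $n$. We characterize the diagonal blocks for which it stays bounded.
\end{abstract}

\section{Introduction}
Consider an \emph{integer program} (IP)
\[
  \min\{c^Tx \mid \cA x=b,\ l\le x\le u,\ x \text{ integral}\},
\]
where $\cA,b,l,u$ are integral and finite. We write $P=\{x\mid \cA x=b,\ l\le x\le u\}$ for its relaxation and $P_I$ for the convex hull of the integer points of $P$. An optimum can be approached from the inside, by augmenting a feasible solution, or from the outside, by cutting $P$ down to $P_I$.

For block-structured matrices the first approach is well understood. Hemmecke and Schultz \cite{HS} showed that the augmenting steps of $2$-stage stochastic IPs do not grow with the number of scenarios. Klein \cite{Klein} proved an explicit doubly exponential bound for them. This line of work has since led to nearly matching upper and lower bounds for stochastic and $n$-fold IPs \cite{EHK,CEHRW,JKL,KR,HKKLL}. Very recently, $4$-block IPs were shown to be fixed-parameter tractable as well \cite{JOW,KLL}.

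Much less is known about the second approach, although cutting planes are a main tool for solving stochastic IPs in practice. Decomposition algorithms based on Gomory cuts are known to converge finitely \cite{GKS,ZK}, and sparse cuts give approximation guarantees \cite{DMW}. In this paper we determine when block structure bounds the number of rounds that cutting planes need to reach $P_I$ exactly.

\subsection{Stochastic IPs and Their Graver Bases}
The matrix of a \emph{$2$-stage stochastic IP} is
\[
\cA=\begin{pmatrix}A^{(1)}&B^{(1)}&&\\ \vdots&&\ddots&\\ A^{(n)}&&&B^{(n)}\end{pmatrix},
\qquad A^{(i)}\in\ZZ^{r\times s},\quad B^{(i)}\in\ZZ^{r\times t}.
\]
More generally, in a \emph{multi-stage stochastic IP} each variable belongs to a node of a rooted tree. Each equation belongs to a leaf and involves only variables of that leaf and of its ancestors. We say that the IP has \emph{type} $(h,d,r,\Delta)$, for positive integers $h,d,r,\Delta$, if
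\begin{itemize}
\item the tree has at most $h$ levels,
\item the proper ancestors of any leaf have at most $d$ variables in total,
\item every leaf has at most $r$ equations, with entries of absolute value at most $\Delta$.
\end{itemize}
Neither the number of leaves nor the number of variables of a leaf is restricted. A $2$-stage stochastic IP has type $(2,s,r,\Delta)$, and every IP with $r$ equations has type $(1,1,r,\Delta)$. We partition the variables of a leaf into \emph{classes} with identical columns. A leaf has at most $q=(2\Delta+1)^r$ classes.

A vector $y$ is \emph{conformal} to $w$ if $y_jw_j\ge0$ and $|y_j|\le|w_j|$ for all $j$. A \emph{Graver element} is a nonzero integral kernel vector to which no other such vector is conformal. We use the following standard facts \cite{DHK}.
\begin{itemize}
\item Every integral kernel vector is a sum of Graver elements conformal to it. In particular, every non-optimal solution can be improved by adding a Graver element.
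\item Every real kernel vector $w$ of a matrix with $N$ columns is a sum of at most $N$ vectors $\lambda_iy_i$ conformal to $w$, where $\lambda_i\ge0$ and the $y_i$ are Graver elements.
\end{itemize}

Let $g\ge2$ be an integer that bounds the infinity-norm of the Graver elements of all matrices of type $(h,d,r,\Delta)$. Logarithms are to base $2$. One can choose
\begin{equation}\label{eq:g}
\begin{aligned}
g&=(2r\Delta+1)^r &&\text{for $h=1$ \cite{EHK},}\\
\log g&=(2r\Delta+1)^{O(rd^2)} &&\text{for $h=2$ \cite{Klein},}\\
\log g&=(D\Delta)^{D^{O(h)}},\quad D=h(d+q), &&\text{in general \cite{KR}.}
\end{aligned}
\end{equation}
The last bound is the one for leaves with at most $q$ variables. The proof of part (a) below shows that it extends to arbitrary leaves.

\begin{lemma}\label{lem:graver}
Consider an IP of type $(h,d,r,\Delta)$.
\begin{enumerate}
\item[(a)] The entries of a Graver element in one class sum to a number in $[-g,g]$.
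\item[(b)] Every $x\in P_I$ is a convex combination of integer points $z\in P$ with $\|z-x\|_\infty\le g$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If a Graver element has entries of opposite signs in a class, it is a difference of two unit vectors. Otherwise, replacing each class by its sum gives a Graver element of the matrix with one column per class, because any conformal decomposition of the sums could be distributed within the classes.

(b) Choose a convex combination that minimizes the mean of $\|z\|_2^2$. Suppose that two of its points satisfy $|z'_j-z_j|>g$. Take a Graver element $y$ conformal to $z'-z$ with $y_j\ne0$. Then $y^T(z'-z-y)>0$. Moving equal weight from $z,z'$ to $z+y,z'-y$ preserves $x$ and lowers the mean of $\|z\|_2^2$, a contradiction. So all points are within distance $g$ of each other, and hence of $x$.
\end{proof}

\subsection{The Cutting-Plane Framework}
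One \emph{round} of Chv\'atal--Gomory cuts \cite{Chv} replaces a rational polytope $Q$ by the rational polytope
\[
 Q^{[1]}=\Big\{x\in Q \;\Big|\; c^Tx\ge\big\lceil \min_{y\in Q}c^Ty\big\rceil\text{ for all integral }c\Big\}.
\]
Let $Q^{[i]}$ be the result of $i$ rounds. The \emph{Chv\'atal rank} of $Q$ is the least $i$ with $Q^{[i]}=Q_I$. We say that $Q$ is \emph{refuted} in $i$ rounds if $Q^{[i]}=\emptyset$. The rank of an IP is the rank of its relaxation.

Cook, Gerards, Schrijver and Tardos \cite{CGST} proved that an IP with $N$ variables has rank at most $(N\Delta)^{O(N^2)}$. Eisenbrand and Rothvoss \cite{ER} applied this bound to a single scenario in their algorithm for $2$-stage stochastic IPs. Applied to the whole IP, it is exponential in the number of scenarios. Polytopes in $[0,1]^N$ have rank $O(N^2\log N)$ by Eisenbrand and Schulz \cite{ES}, and Del Pia \cite{DP} recently removed the logarithm. Bounds that do not depend on $N$ are known for $0/1$ sets of bounded notch and gap \cite{BFHW}.

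We call an affine map or function \emph{integral} if all its coefficients are integers. We need three basic facts (see \cite[Chapter 23]{Sch}).
\begin{enumerate}
\item[(C1)] If $F$ is a face of $Q$, then $F^{[i]}=F\cap Q^{[i]}$.
\item[(C2)] If $\pi$ is integral and $\pi(Q)\subseteq Q'$, then $\pi(Q^{[i]})\subseteq Q'^{[i]}$.
\item[(C3)] If the affine hull of $Q$ has no integer point, then $Q^{[1]}=\emptyset$.
\end{enumerate}
By (C2), the rank of a product is at most the largest rank of a factor. The next lemma records how cuts simulate branching. The technique goes back to \cite{CCT,CCH}.

\begin{lemma}\label{lem:branch}
Let $Q$ be a rational polytope, let $f,f_1,\dots,f_p$ be integral affine functions, and let $a$ and $W\ge0$ be integers.
\begin{enumerate}
\item[(a)] If $f\ge a$ on $Q$ and $Q\cap\{f=a\}$ is refuted in $E$ rounds, then $f\ge a+1$ on $Q^{[E+1]}$.
\end{enumerate}
Now suppose that every slice $Q\cap\{f_1=a_1,\dots,f_p=a_p\}$ with integral $a_i$ is refuted in $E$ rounds.
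\begin{enumerate}
\item[(b)] If each $f_i(Q)$ lies in an interval of length $W$ with integral endpoints, then $Q$ is refuted in $(W+2)^p(E+1)-1$ rounds.
\item[(c)] If all $f_i\ge0$ and $\sum_if_i\le W$ on $Q$, then $Q$ is refuted in a number of rounds that depends only on $W$ and $E$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By (C1) we have $f>a$ on the compact set $Q^{[E]}$. One more round gives $f\ge a+1$.

(b) For $p=1$, apply (a) to the $W+1$ possible values in turn. This takes $(W+1)(E+1)$ rounds. The general case follows by induction on $p$.

(c) Let $E_W$ be the number of rounds needed, so $E_0\le E$. Suppose that $f_i\le a$ holds for all $i$, where $a\ge1$. On the face $f_i=a$ the other functions sum to at most $W-1$. By (a), after $E_{W-1}+1$ rounds we have $f_i\le a-1$ for all $i$ simultaneously. Hence $E_W\le W(E_{W-1}+1)+E$.
\end{proof}

\subsection{Our Results:}
Our main theorem bounds the rank of a stochastic IP in terms of its type alone.

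\begin{theorem}\label{thm:main}
Every IP of type $(h,d,r,\Delta)$ has Chv\'atal rank at most $2^{q^2(2d\log g)^{O(h)}}$. In particular, the rank is at most
\begin{itemize}
\item $2^{(2r\Delta+1)^{O(r)}}$ for IPs with $r$ equations,
\item $2^{(2r\Delta+1)^{O(rs^2)}}$ for $2$-stage stochastic IPs,
\item $2^{(D\Delta)^{D^{O(h)}}}$ with $D=h(d+q)$ for multi-stage stochastic IPs.
\end{itemize}
\end{theorem}

For two or more stages, the bound has the same form as the bound (\ref{eq:g}) for the augmenting steps. We are not aware of an earlier bound that is independent of the number of variables, even in the first case. In the other two cases the number of exponentials is optimal.

\begin{theorem}\label{thm:lower}
For all $r,\Delta\ge2$ there is a $2$-stage stochastic IP with $s=1$ and rank at least $2^{\Delta^r-2}$. For all $h\ge4$ there is an IP of type $(h,h-1,2,2)$ with rank at least $2^{2^{2^{h-3}}-2}$.
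\end{theorem}

The first step towards Theorem \ref{thm:main} is to bound the number of variables. A \emph{reduction} of an IP is obtained by the following operations:
\begin{itemize}
\item keep only a nonempty set of leaves and their ancestors,
\item substitute variables with $l_j=u_j$,
\item replace some variables of one class by their sum, adding up their bounds.
\end{itemize}
These operations preserve the type. They yield a relaxation $Q$ and an integral map $\pi$ with $\pi(P)\subseteq Q$.

\begin{lemma}\label{lem:reduce}
For every $x\in P\setminus P_I$ there is a reduction with $\pi(x)\notin Q_I$ and with at most $N=(2g+1)^{d(h-1)}(d+2gq)$ variables.
\end{lemma}

Applying \cite{CGST} to these reductions would cost another exponential. We avoid this loss by showing that, after branching on very few linear functions, a stochastic IP falls apart into its subtrees. This happens even if the first-stage variables are still far from being fixed.

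Finally we turn to \emph{$n$-fold IPs}, whose equations are
\[
 \sum_{i=1}^nA^{(i)}x^{(i)}=b^{(0)},\qquad Bx^{(i)}=b^{(i)}\quad(1\le i\le n).
\]
Here $A^{(i)}\in\ZZ^{r\times t}$ and $B\in\ZZ^{s\times t}$ have entries bounded by $\Delta$, and the $x^{(i)}$ are called \emph{bricks}. We obtain their facets from Graver elements of $2$-stage stochastic matrices, so that Klein's bound applies.

\begin{theorem}\label{thm:facets}
The integer hull of an $n$-fold IP is described by inequalities $c^Tx\ge a$ with $c$ integral and $\|c\|_\infty$ bounded by a function of $r,s,t,\Delta$.
\end{theorem}

Nevertheless the rank need not be bounded. A \emph{cell} of $B$ is a nonempty face of the integer hull of $\{y\mid By=b,\ l\le y\le u\}$ for some integral $b,l,u$. For a cell $R$, let $\Gamma_R$ be the lattice of all integer vectors parallel to the affine hull of $R$. We call $B$ \emph{spanning} if, for every cell $R$, the differences of the integer points of $R$ generate $\Gamma_R$.

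\begin{theorem}\label{thm:nfold}
Let $B$ be an integral matrix.
\begin{enumerate}
\item[(a)] If $B$ is spanning, then the rank of every $n$-fold IP with diagonal block $B$ is bounded by a function of $B$, $r$ and $\Delta$.
\item[(b)] Otherwise there are, for infinitely many $n$, such IPs of rank $\Omega(n)$ in which every $A^{(i)}$ is the identity matrix.
\end{enumerate}
\end{theorem}

Totally unimodular blocks are spanning. So (a) covers combinatorial $n$-fold IPs and three-way transportation problems with two fixed sides. Case (b) occurs already for a $4\times7$ block with entries $0,\pm1$.

These results are structural and do not improve the known running times. We do not claim that Theorem \ref{thm:main} is tight for $h=1$, and we do not estimate the functions in Theorems \ref{thm:facets} and \ref{thm:nfold}(a).

\section{The Chv\'atal Rank of Stochastic IPs}
We first state the main lemma and derive Theorem \ref{thm:main} from it and from Lemma \ref{lem:reduce}. Both lemmas are proved afterwards. Fix a type $(h,d,r,\Delta)$, take $N$ from Lemma \ref{lem:reduce}, and set
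\begin{gather*}
 \rho=Ng,\qquad \omega=4N\rho,\qquad W=\rho(2N+\omega),\\
 \kappa=(d+1)\big(1+\lceil d\log(dg)\rceil\big),\qquad m=(d+q)\kappa^{h-1}.
\end{gather*}
Note that $m$ depends on $g$ only through $\log g$. For $1\le k\le h$, let $R_k$ be the supremum of the ranks of IPs of type $(k,d,r,\Delta)$, and let $R_0=0$. We argue by induction on $k$ and assume that $R_{k-1}$ is finite.

Let $P\ne\emptyset$ be of type $(k,d,r,\Delta)$ with at most $N$ variables. Let $\sigma(x)$ be the vector of the at most $2N$ \emph{slacks} $x_i-l_i$ and $u_i-x_i$. We call a set $S$ of slacks \emph{attainable} if the face $P_S=\{x\in P\mid\sigma_S(x)=0\}$ is nonempty. For $\gamma\ge0$, let $\opt(\gamma)$ be the minimum of $\gamma^T\sigma(z)$ over the integer points $z\in P$, or $\infty$ if there are none.

The following variant of the proximity argument of \cite{CGST} shows that, close to $P_S$, every bound either has a small slack or can be ignored.

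\begin{lemma}\label{lem:prox}
For every attainable $S$ there is a set of slacks $T\supseteq S$ with the following properties.
\begin{enumerate}
\item[(a)] For every integral $z$ with $\cA z=b$ and $\sigma_T(z)\ge0$ there is an integral $z'\in P$ with $\sigma_j(z')\le\min\{\sigma_j(z),\rho\}$ for all $j\in S$.
\item[(b)] If $x\in P$ and $\sigma_j(x)\le\omega$ for all $j\in S$, then $\sigma_j(x)\le W$ for all $j\in T$.
\end{enumerate}
\end{lemma}
\begin{proof}
For each slack choose a point that maximizes it over $P_S$, and let $\bar x$ be the average of these points. Set $T=\{j\mid\sigma_j(\bar x)<\rho\}$. Then $S\subseteq T$, and every slack in $T$ is at most $2N\rho$ on $P_S$.

(a) Write $z-\bar x=\sum_i\lambda_iy_i$ conformally with at most $N$ Graver elements, and let $z'=z-\sum_i\lfloor\lambda_i\rfloor y_i$. Each coordinate of $z'$ lies between those of $\bar x$ and $z$, so the slacks in $T$ are nonnegative. The other slacks are nonnegative because $\|z'-\bar x\|_\infty\le\rho$. The bound for $j\in S$ follows from $\sigma_j(\bar x)=0$.

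(b) Write $x-\bar x=\sum_i\lambda_iy_i$ in the same way. If $y_i$ changes a slack in $S$, then $\lambda_i\le\omega$. Subtracting all these terms from $x$ gives a point of $P_S$ at distance at most $\rho\omega$ from $x$. Hence $\sigma_j(x)\le2N\rho+\rho\omega$ for $j\in T$.
\end{proof}

\begin{lemma}[Main Lemma]\label{lem:main}
Let $S$ be attainable and let $\gamma\ge0$ vanish outside $S$. Let $\Phi\subseteq P$ be a rational polytope on which $\gamma^T\sigma<\opt(\gamma)$ and $\sigma_j\le\omega$ for all $j\in S$. Then $\Phi$ is refuted in $E$ rounds, where
\[
 E+1=(NW+2)^m(R_{k-1}+2).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:reduce} and (C2), it suffices to bound the rank of a polytope $P$ as above. If $P$ has no integer point, apply Lemma \ref{lem:main} with $S=\emptyset$ and $\Phi=P$. So assume $P_I\neq\emptyset$. We adapt the scaling of objectives that Eisenbrand and Schulz \cite{ES} use in the unit cube.

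\medskip\noindent\textbf{Claim:} After $i\,\omega(E+1)$ rounds, the inequality $\gamma^T\sigma\ge\opt(\gamma)$ holds for every integral $\gamma\ge0$ with attainable support and $\|\gamma\|_\infty<2^i$.

\medskip\noindent\textbf{Proof of the claim:} The case $i=0$ is trivial. Assume the claim for $i$, and let $\gamma$ have support $S$ and entries below $2^{i+1}$. Write $\gamma=2\gamma'+\eta$, where $\eta_j\in\{1,2\}$ for $j\in S$ and $\eta_j=0$ otherwise. The claim for $i$ applies to $\gamma'$. Lemma \ref{lem:prox}(a), applied to an optimal solution for $\gamma'$, gives $\opt(\gamma)\le2\opt(\gamma')+\omega$. So after $i\,\omega(E+1)$ rounds we have
\begin{equation}\label{eq:scale}
 \gamma^T\sigma\ \ge\ 2\opt(\gamma')+\sum_{j\in S}\sigma_j\ \ge\ \opt(\gamma)-\omega+\sum_{j\in S}\sigma_j .
\end{equation}
In particular, $\gamma^T\sigma\ge\opt(\gamma)-\omega$ holds. Suppose that $\gamma^T\sigma\ge a$ holds at this or a later time, for an integer $a<\opt(\gamma)$. By (\ref{eq:scale}), the face $\gamma^T\sigma=a$ of the current polytope satisfies the assumptions of Lemma \ref{lem:main}. By Lemma \ref{lem:branch}(a), another $E+1$ rounds give $\gamma^T\sigma\ge a+1$. At most $\omega$ such steps are needed, which proves the claim.

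\medskip
For nonempty attainable $S$, consider the full-dimensional polyhedron
\[
 Z_S=\sigma_S(P_I)+\RR_{\ge0}^S .
\]
By Lemma \ref{lem:prox}(a), its vertices lie in $\{0,\dots,\rho\}^S$. By Cramer's rule, its facets have nonnegative integral normals with entries below $(2N\rho)^{2N}$. So the claim with $i=\lceil2N\log(2N\rho)\rceil$ yields a polytope $Q=P^{[i\omega(E+1)]}$ with $\sigma_S(Q)\subseteq Z_S$ for all such $S$.

Let $c$ be any objective. By LP duality, $c^Tx$ agrees on $P$ with a constant plus $\gamma^T\sigma(x)$, for a real $\gamma\ge0$ with attainable support. Hence $c$ has the same minimum over $Q$ as over $P_I$. This shows $Q=P_I$, and therefore
\[
 R_k+2\le(Ng)^{O(m)}(R_{k-1}+2).
\]
It follows that $\log(R_h+2)=O(hm\log(Ng))\le q^2(2d\log g)^{O(h)}$. The three special cases follow from (\ref{eq:g}).
\end{proof}

\subsection{About the Lattice of the First Stage}
Fixing variables in the scenarios imposes linear equations and congruences on the first stage. We show that a few nodes already impose all of them. Let $X$ be a set of variables. For a set $U$ of nodes, let $\Lambda(U)$ be the lattice of integral kernel vectors that vanish on the variables of $X$ belonging to nodes of $U$. Let $V$ be the set of all nodes.

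\begin{lemma}\label{lem:lattice}
There is a set $U$ of at most $\kappa^{h-1}$ nodes such that $\Lambda(U)$ and $\Lambda(V)$ have the same projection onto the variables of the root.
\end{lemma}
\begin{proof}
Call a lattice in dimension at most $d$ \emph{short} if it is generated by integer vectors of infinity-norm at most $g$. Its determinant, taken in its linear span, lies between $1$ and $(dg)^d$. A proper sublattice of the same rank has at least twice the determinant. So a strictly decreasing chain of short lattices has at most $\kappa$ members.

Consider a node $v$. Let $V_v$ be the node set of its subtree and let $U\subseteq V_v$. Keep only the leaves in $V_v$ and their ancestors, and delete the columns of $X$ that belong to $U$. Project the integral kernel of this matrix onto the variables of the proper ancestors of $v$, and call the result $L_v(U)$. If $v$ is not a leaf, let $\hat L_v(U)$ be the projection that also keeps the variables of $v$, where deleted variables count as zero. The kernel is generated by Graver elements, so $\hat L_v(U)$ is short. If $v\in U$, then $\hat L_v(U)$ consists of the vectors in
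\[
 \bigcap_{w\text{ child of }v}L_w(U\cap V_w)
\]
that vanish on the variables of $X$ at $v$.

For a subtree with $j$ levels, we construct a set $U_v\subseteq V_v$ of size at most $\kappa^{j-1}$ with $L_v(U_v)=L_v(V_v)$. For a leaf, take $U_v=\{v\}$. Otherwise start with $U=\{v\}$. As long as $\hat L_v(U)\ne\hat L_v(V_v)$, there is a child $w$ with $\hat L_v(U)\not\subseteq L_w(V_w)=L_w(U_w)$. Adding $U_w$ to $U$ strictly decreases $\hat L_v(U)$. This happens at most $\kappa-1$ times. The final set $U_v$ has size at most $1+(\kappa-1)\kappa^{j-2}\le\kappa^{j-1}$ and satisfies $\hat L_v(U_v)=\hat L_v(V_v)$. For the root, this is the statement of the lemma.
\end{proof}

\subsection{Proof of Lemma \ref{lem:main}:}
The idea is to branch only at the nodes given by Lemma \ref{lem:lattice}. After that, every change of the first stage can be undone without touching any variable that matters for the bounds or the objective.

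\begin{proof}
Take $T$ from Lemma \ref{lem:prox}, and call a variable \emph{narrow} if one of its two slacks is in $T$. By Lemma \ref{lem:prox}(a),
\begin{equation}\label{eq:relaxed}
 \gamma^T\sigma(z)\ge\opt(\gamma)\quad\text{for every integral $z$ with $\cA z=b$ and $\sigma_T(z)\ge0$.}
\end{equation}
If $\opt(\gamma)=\infty$, this means that no such $z$ exists.

Apply Lemma \ref{lem:lattice} to the set $X$ of narrow variables to get $U$. If the tree is a single node, let $U$ consist of this node. We choose at most $m$ linear functions:
\begin{itemize}
\item for each inner node in $U$, each of its narrow variables,
\item for each leaf in $U$ and each of its classes, the sum of the narrow variables in the class.
\end{itemize}
By Lemma \ref{lem:prox}(b), each function maps $\Phi$ into an interval of length $NW$ with integral endpoints. Let $H$ be an affine space defined by $\cA x=b$ and by integral values of the chosen functions. By Lemma \ref{lem:branch}(b), it suffices to refute $\Phi\cap H$ in $R_{k-1}+1$ rounds. By (C3), we may assume that $H$ contains an integer point $z$.

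In each of the two cases below we construct an integral map $\pi$ that leaves all narrow variables unchanged. We also construct a polytope $P^\circ\supseteq\pi(\Phi\cap H)$ of rank at most $R_{k-1}$ on which $\cA x=b$ and $\sigma_T\ge0$. This finishes the proof. Indeed, by (C2) and (\ref{eq:relaxed}), every $x\in(\Phi\cap H)^{[R_{k-1}]}$ would satisfy
\[
 \gamma^T\sigma(x)=\gamma^T\sigma(\pi(x))\ge\opt(\gamma),
\]
which is impossible in $\Phi$. In both cases, $P^\circ$ keeps the bounds in $T$. All other bounds are replaced by integral bounds wide enough to hold on $\pi(\Phi\cap H)$.

\medskip\noindent\textbf{Case 1: The tree is a single node.} Let $\pi$ replace every variable that is not narrow by its value in $z$. Define $P^\circ$ by fixing these variables, and the sum of the narrow variables in each class, to their values in $z$. These equations imply $\cA x=b$. They have disjoint supports and coefficients $1$, so $P^\circ$ is integral.

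\medskip\noindent\textbf{Case 2: The root is an inner node.} Write $y^{(0)}$ for the root variables of a vector $y$. Let $\Gamma$ be the lattice of integer vectors in $H-z$, and let $L=\{y^{(0)}\mid y\in\Gamma\}$. Clearly $\Lambda(U)\subseteq\Gamma$. Conversely, take $y\in\Gamma$ and set its narrow variables in the leaves of $U$ to zero. In each class these variables have identical columns and sum to zero. So the result lies in $\Lambda(U)$ and has the same root variables. Hence $L$ is the projection of $\Lambda(U)$, and by the choice of $U$ it is also the projection of $\Lambda(V)$.

Lifting a basis of $L$ gives a homomorphism $\tau\colon L\to\Lambda(V)$ with $\tau(w)^{(0)}=w$. The lattice $\Gamma$ consists of all integer points of a subspace, so a basis of $\Gamma$ extends to a basis of the full integer lattice. Hence there is an integral matrix $M$ with $My=\tau(y^{(0)})$ for all $y\in\Gamma$. Define
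\[
 \pi(x)=x-M(x-z).
\]
For $x\in H$, the vector $x-z$ is a real combination of vectors of $\Gamma$. Therefore $M(x-z)$ lies in the kernel of $\cA$, vanishes on all narrow variables, and agrees with $x-z$ on the root. So on $H$ the map $\pi$ preserves $\cA x=b$ and the narrow variables, and $\pi(x)^{(0)}=z^{(0)}$.

Define $P^\circ$ by $\cA x=b$ and $x^{(0)}=z^{(0)}$. If it is nonempty, it is the product of an integer point and of relaxations of type $(k-1,d,r,\Delta)$, one for each child of the root. Its rank is thus at most $R_{k-1}$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:reduce}:}
We first reduce the number of leaves and then the number of variables in each leaf. The first step combines Helly's theorem with the standard gluing of probability distributions along a tree (see for example \cite{BM}).

\begin{proof}
Let $\theta=(2g+1)^d$. For a nonempty set $J$ of leaves, let $P^J$ and $x^J$ be the restrictions of $P$ and $x$ to these leaves and their ancestors.

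\medskip\noindent\textbf{Claim 1:} There is a set $J$ with $|J|\le\theta^{h-1}$ and $x^J\notin(P^J)_I$.

\medskip\noindent\textbf{Proof of the claim:} Call an integral assignment to some variables \emph{near} if it differs from $x$ by at most $g$ in each of them. Let $J_v$ be the set of leaves in the subtree of $v$. For $\emptyset\ne J\subseteq J_v$, consider the probability distributions on near points of $P^J$ with mean $x^J$. Let $M_v(J)$ be the convex set of their marginals on the variables of the proper ancestors of $v$.

Suppose that $J$ is the union of nonempty sets $J_i\subseteq J_{w_i}$, for distinct children $w_i$ of $v$. Then $M_v(J)$ is exactly the set of marginals of the distributions in $\bigcap_iM_{w_i}(J_i)$. For the nontrivial inclusion, draw the variables of $v$ and its ancestors first, and then extend them independently to the subtrees.

We prove the following by induction on the number $j$ of levels of the subtree of $v$: \emph{if a convex set $C$ of distributions is disjoint from $M_v(J_v)$, then it is disjoint from $M_v(J)$ for some $J$ with $|J|\le\theta^{j-1}$.}

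For a leaf there is nothing to show. Otherwise let $\hat C$ be the set of distributions on near assignments to $v$ and its ancestors whose marginal lies in $C$. Then $\hat C$ and the sets $M_w(J_w)$, for the children $w$ of $v$, have empty intersection. They all lie in a simplex of dimension at most $\theta-1$. By Helly's theorem, at most $\theta$ children suffice to make the intersection empty, and we keep at least one. For each of these children in turn, apply the induction hypothesis with the current intersection of the other sets as the convex set. This replaces $J_w$ by a subset of size at most $\theta^{j-2}$ and keeps the intersection empty. The union of these subsets is the required $J$.

For the root $v$ we have $M_v(J_v)=\emptyset$, because $x\notin P_I$. Taking for $C$ the set of all distributions gives a small $J$ with $M_v(J)=\emptyset$. By Lemma \ref{lem:graver}(b), this means $x^J\notin(P^J)_I$, and Claim 1 follows.

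\medskip
Replace $P$ and $x$ by $P^J$ and $x^J$, and substitute all variables with $l_j=u_j$. When variables of a class are merged, every integer point of the merged IP is the image of an integer point of $P$. So if $P$ has no integer point, we merge each class into one variable and are done. Otherwise there is an objective $c$ with $c^Tx<c^Tz$ for an optimal integral solution $z$.

Order each class by nondecreasing cost. Start with all its variables at their lower bounds, and raise them to their upper bounds in this order, one unit at a time. We call the vectors along this path \emph{greedy}. Among all vectors within the bounds that have a given sum, the greedy one minimizes every objective that is nondecreasing along the order. So we may assume that $z$ is greedy in each class.

The \emph{window} of a class consists of the variables that change in the last $g$ steps of the path before $z$ or in the first $g$ steps after $z$. It is a nonempty interval of at most $2g$ variables. Define $\tilde c$ by giving all variables before the window the cost of its first variable, and all variables after it the cost of its last variable. All other costs remain unchanged. In $z$, the variables before a window are at their upper bounds and those after it are at their lower bounds. Hence $(c-\tilde c)^T(x-z)\ge0$, and so $\tilde c^Tx<\tilde c^Tz$.

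\medskip\noindent\textbf{Claim 2:} The solution $z$ is optimal for $\tilde c$.

\medskip\noindent\textbf{Proof of the claim:} Otherwise there is a better solution $z+y$ with a Graver element $y$. Make it greedy in each class, keeping the sums, and call the result $z'$. Then $\tilde c^Tz'<\tilde c^Tz$. By Lemma \ref{lem:graver}(a), within each class $z'$ differs from $z$ only in the window. So $c^T(z'-z)=\tilde c^T(z'-z)<0$, which contradicts the optimality of $z$ for $c$.

\medskip
Now merge the variables that have the same class and the same value of $\tilde c$. By Claim 2, the inequality with normal $\tilde c$ separates the image of $x$ from the new integer hull. Each class has at most $2g$ variables left, so there are at most $\theta^{h-1}(d+2gq)=N$ variables in total.
\end{proof}

\section{A Lower Bound for the Chv\'atal Rank}
We combine the divisibility constraints from Klein's lower bound for Graver elements \cite{Klein} with the classical triangles of large rank \cite[Chapter 23]{Sch}. Large numbers are encoded in shallow trees in a similar way in \cite{HKKLL}.

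\begin{proof}[Proof of Theorem \ref{thm:lower}]
For an integer $L\ge0$, let $T_L=\conv\{(0,0),(1,0),(\frac12,\frac L2)\}$. We claim that $T_{L-1}\subseteq T_L^{[1]}$ for $L\geq 1$. If an integral objective has $c_2\ge0$, its minimum over $T_L$ is attained at an integer vertex, and it yields no cut. If $c_2\le-1$, its value at the apex lies in $\frac12\ZZ$, and lowering the apex by $\frac12$ raises this value by at least $\frac12$. This proves the claim. So $T_L^{[L-1]}$ contains $(\frac12,\frac12)$.

Let $L=\lcm(1,\dots,M)$ for a number $M$ chosen below. It is known that $L\ge2^{M-1}$ \cite{Far}. The root has a single variable $x$. All lower bounds are $0$, and all upper bounds are large enough to be redundant. One leaf has variables $v,w,w'$ and the equations
\[
 x-v-w=0,\qquad x+v+w'=L,
\]
which express $0\le v\le\min\{x,L-x\}$. For each $p\in\{1,\dots,M\}$ we add a subtree with a variable $y$. Its equations say that $x=py$ and that its other variables are certain nonnegative integer multiples of $y$.

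Every integral solution has $x\in\{0,L\}$ and hence $v=0$. On the other hand, setting $x=L\alpha$ expresses all variables as integral affine functions of $(\alpha,v)$, and this maps $T_L$ into $P$. By (C2), $P^{[L-1]}$ contains a point with $v=\frac12$. So the rank is at least $L$. It remains to build the subtrees.

For two stages, let $M=\Delta^r-1$ and write $p=\sum_{j=0}^{r-1}p_j\Delta^j$ in base $\Delta$. We use one leaf with variables $y=y_0,y_1,\dots,y_{r-1}$. Its $r$ equations are $y_j=\Delta y_{j-1}$ for $1\le j<r$ and $x=\sum_jp_jy_j$.

For $h$ stages, let $k=2^{h-3}$ and $M=2^k-1$. Let $p_1,\dots,p_k$ be the binary digits of $p$, starting with the most significant one. We use the equations
\[
 a_j=2a_{j-1}+p_jy\qquad(1\le j\le k),
\]
where $a_0$ stands for $0$ and $a_k$ stands for $x$. The top node of the subtree holds $y$. Below it we bisect the interval $[0,k]$ repeatedly. The node of an interval $[i,j]$ with $j-i\ge2$ holds $a_{(i+j)/2}$, and the leaf $[j-1,j]$ holds the $j$-th equation. The resulting IP has type $(h,h-1,2,2)$.
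\end{proof}

\section{$n$-Fold IPs}
In this section, \emph{bounded} means bounded by a function of $r,s,t,\Delta$. We use three known results.
\begin{itemize}
\item The Graver elements of an $n$-fold matrix have $1$-norm at most $G$, for a bounded integer $G$ \cite{EHK}.
\item Let $\hat P\subseteq P$ be obtained by restricting every brick to the integer hull of its own equations and bounds. If the IP is feasible, every optimal vertex of $\hat P$ has an optimal integral solution at bounded distance in the $1$-norm \cite{CEHRW}.
\item Every point of a Minkowski sum of polytopes in $\RR^t$ is a sum of points of these polytopes, all but at most $t$ of which are vertices. This is the Shapley--Folkman lemma.
\end{itemize}

\subsection{About the Facets of the Integer Hull}
\begin{proof}[Proof of Theorem \ref{thm:facets}]
We may assume $P_I\ne\emptyset$. Let $c$ be any objective and let $z$ be an optimal integral solution. It suffices to write $c$ as a nonnegative combination of bounded integral objectives for which $z$ is also optimal.

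A \emph{move} of brick $i$ is an integral vector $y$ with $By=0$ and $\|y\|_1\le G$ such that $z^{(i)}+y$ satisfies the bounds. Its \emph{effect} is $A^{(i)}y$. There are boundedly many possible effects. An \emph{exchange} consists of at most $G$ moves in distinct bricks whose effects sum to zero. Every feasible Graver step from $z$ is an exchange. So $z$ is optimal for an objective if and only if no exchange has negative cost.

For each effect $v$, order the bricks that have a move with effect $v$ by the smallest $c$-cost of such a move. Call the first $G$ of them \emph{special}, or all of them if there are fewer. In each of them, choose a cheapest such move as a \emph{representative} of $v$. Let $\mathcal K$ be the cone of all objectives under which
\begin{enumerate}
\item every exchange within the special bricks has nonnegative cost, and
\item every move of a non-special brick costs at least as much as every representative of its effect.
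\end{enumerate}
By construction $c\in\mathcal K$. Moreover, $z$ is optimal for every objective in $\mathcal K$. To see this, consider an exchange that contains a move of a non-special brick. The effect of this move has $G$ representatives in distinct bricks, and one of these bricks is not used by the other moves. Substituting that representative does not increase the cost. Repeating this leads to an exchange within the special bricks.

After adding slack variables, the inequalities of $\mathcal K$ form a homogeneous $2$-stage stochastic system. Its first-stage variables are the costs of the boundedly many special bricks. There is one scenario for condition 1, and one for each non-special brick. The number of rows per scenario and all entries are bounded. The vector $c$ together with its slacks is a nonnegative combination of Graver elements of this system, and conformality makes their slacks nonnegative. So they define objectives in $\mathcal K$, and these are bounded by \cite{Klein}.
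\end{proof}

\subsection{Proof of Theorem \ref{thm:nfold}(a):}
Let $B$ be spanning. From now on, $g$ bounds the infinity-norm of the Graver elements of $B$. By \cite{CGST}, the cells of $B$ can all be described with one finite set of normals, so they have finitely many normal fans. For each fan we fix one integral normal per facet. A Minkowski sum of cells with a common fan again has this fan. The slack of $\sum_ix_i$ in one of its facet inequalities is the sum of the slacks of the $x_i$.

The next lemma, in the spirit of Khovanskii \cite{Kho}, says that such a sum has no holes far from its boundary.

\begin{lemma}\label{lem:holes}
There is an integer $\delta\ge2$, depending only on $B$, with the following property. Let $R_1,\dots,R_p$ be cells with a common normal fan, where $p\ge\delta$. Let $\beta$ be an integer point of $\sum_iR_i$ with slack at least $\delta$ in every facet inequality. Then $\beta$ is a sum of integer points of the $R_i$.
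\end{lemma}
\begin{proof}
Let $\Gamma$ be the common lattice $\Gamma_{R_i}$, and write $\beta=\sum_ix_i$ with $x_i\in R_i$. By the proof of Lemma \ref{lem:graver}(b), every point of a cell is within distance $g$ of an integer point of that cell. Let $z_i$ be such a point for $x_i$. Let $Y_i$ be the set of Graver elements $y$ of $B$ with $z_i+y\in R_i$.

Each $Y_i$ generates $\Gamma$. Indeed, let $z'\in R_i$ be integral and let $y$ be a Graver element conformal to $z'-z_i$. Then $z_i+y$ and $z'-y$ are feasible for the brick, and their midpoint lies in the face $R_i$. So both lie in $R_i$. Hence $Y_i$ generates all differences of integer points of $R_i$, and $B$ is spanning.

There are finitely many possible sets $Y_i$. So there is an integer $\mu\geq 1$, depending only on $B$, such that every $e\in\Gamma$ with $\|e\|_\infty\le tg$ is an integer combination of any $Y_i$ with coefficients in $[-\mu,\mu]$. Let $k\ge1$ be an integer, again depending only on $B$, with $k\ge2\mu|Y_i|$ for all $i$.

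For each facet, at most $2k$ of the points $x_i$ carry more than a $\frac1{2k}$ fraction of the slack of $\beta$. If $\delta$ is large enough, we can therefore \emph{reserve} $k<p$ cells that have the same set $Y_i=Y$ and together carry at most half of each slack. For each $y\in Y$, take $2\mu$ reserved cells of its own, and place $\mu$ of them at $z_i$ and $\mu$ at $z_i+y$. Place any remaining reserved cells at $z_i$. Let $\zeta$ be the sum of these $k$ points. By the choice of $\mu$, every $\zeta+e$ with $e\in\Gamma$ and $\|e\|_\infty\le tg$ is a sum of integer points of the reserved cells.

The sum of the unreserved $x_i$ has all slacks at least $\delta/2$. The point $\beta-\zeta$ differs from it by a vector in the span of $\Gamma$ of infinity-norm at most $2kg$. So for large $\delta$, the point $\beta-\zeta$ lies in the sum of the unreserved cells. Apply the Shapley--Folkman lemma and round the at most $t$ non-integral summands. This gives integer points with sum $\beta-\zeta-e$, where $e\in\Gamma$ and $\|e\|_\infty\le tg$. The reserved cells supply $\zeta+e$.
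\end{proof}

\begin{lemma}\label{lem:groups}
Let cells $R_1,\dots,R_n$ be partitioned into at most $D$ groups, each with a common normal fan. Let $\pi$ map a point of $R_1\times\dots\times R_n$ to the list of its group sums, and let
\[
 Q=\{x\in R_1\times\dots\times R_n\mid\pi(x)\in K\}
\]
for a rational polyhedron $K$. If $Q$ has no integer point, it is refuted in a number of rounds that depends only on $B$ and $D$.
\end{lemma}
\begin{proof}
The \emph{weight} of a group is the dimension of its cells if it has at least two cells, and $0$ otherwise. The total weight is at most $tD$. We use induction on the total weight, for all $D$ simultaneously.

Split every group with fewer than $\delta$ cells into single cells. This leaves at most $\delta D$ groups and does not increase the weight. Call the groups with at least $\delta$ cells \emph{large}. Consider the facet slacks of the Minkowski sums of the large groups, as functions on $\pi(Q)$. Their number $\nu$ is bounded in terms of $B$ and $D$. By Lemma \ref{lem:holes}, no integer point of $\pi(Q)$ has all these slacks at least $\delta$. We assume $Q\ne\emptyset$ and use an inner induction on $\dim\pi(Q)\le\delta Dt$.

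\medskip\noindent\textbf{Case 1: Some slack is at most $2\nu\delta$ on all of $\pi(Q)$.} It is the sum of the slacks $f_i\ge0$ of the cells in one group. By Lemma \ref{lem:branch}(c), it suffices to refute the slices in which all $f_i$ have fixed integral values. In such a slice, replace each cell with $f_i=0$ by the corresponding facet. These facets are cells with a common fan and smaller dimension. Each of the at most $2\nu\delta$ other cells of the group becomes a group of its own, and its equation is added to $K$. The total weight decreases, so the outer induction applies.

\medskip\noindent\textbf{Case 2: Every slack exceeds $2\nu\delta$ somewhere on $\pi(Q)$.} By averaging, there is a point $\beta\in\pi(Q)$ with all slacks at least $2\delta$. If $\nu=0$, take any point. The polytope $\frac12(\beta+\pi(Q))\subseteq\pi(Q)$ has all slacks at least $\delta$, so it has no integer point. If its affine hull has no integer point either, then $Q^{[1]}=\emptyset$ by (C2) and (C3). Otherwise Khinchine's flatness theorem gives an integral function that is nonconstant on this polytope and whose range on it is bounded in terms of the dimension. Its range on $\pi(Q)$ is twice as long. We branch on it with Lemma \ref{lem:branch}(b). In every slice $\dim\pi(Q)$ is smaller, so the inner induction applies.
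\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nfold}(a)]
Apply Theorem \ref{thm:main} with $h=1$ to every brick. By (C2), a bounded number of rounds takes $P$ into $\hat P$, where every brick ranges over a cell. If the IP is infeasible and $\hat P\neq\emptyset$, group the bricks by $A^{(i)}$ and by normal fan, and apply Lemma \ref{lem:groups} to $\hat P$.

Otherwise let $c$ be one of the bounded integral normals from Theorem \ref{thm:facets}. By the proximity bound of \cite{CEHRW}, its minima over $\hat P$ and over $P_I$ differ by a bounded amount. Let $a$ be an integer below the second minimum. Group the bricks by $A^{(i)}$, by $c^{(i)}$ and by normal fan. Then Lemma \ref{lem:groups} refutes $\hat P\cap\{c^Tx=a\}$ in a bounded number of rounds. So boundedly many applications of Lemma \ref{lem:branch}(a) close the gap.
\end{proof}

\subsection{Proof of Theorem \ref{thm:nfold}(b):}
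We exhibit points that survive many rounds, following the method of \cite{CCH,BGHMP}.

\begin{proof}
Let $R$ be a cell whose integer points $v_1,\dots,v_D$ have differences that generate a proper sublattice $\Gamma'$ of $\Gamma_R$. Then $D\ge2$. The average $z$ of these points lies in the relative interior of $R$. Together with the Shapley--Folkman lemma, this gives the following fact.
\begin{itemize}
\item[$(*)$] For every $\varrho$ there is an integer $k$ such that, for all $w$ in the span of $\Gamma_R$ with $\|w\|_\infty\le\varrho$, the point $kz+w$ is a sum of $k$ points of $R$, at most $t$ of which are non-integral.
\end{itemize}

Fix $e\in\Gamma_R\setminus\Gamma'$, let $n$ be a multiple of $D$, and put $\beta=nz+e$. Give every brick the equations and bounds from which $R$ arises, and link the bricks by $\sum_ix^{(i)}=\beta$. An inequality that defines the face $R$ is tight at $\beta/n$. So an integral solution would have all bricks in $R$. Its sum would then lie in $nz+\Gamma'$, which does not contain $\beta$. Hence $P_I=\emptyset$. It suffices to show that $\Omega(n)$ rounds are needed to refute
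\[
 Q=\Big\{x\in R^n\;\Big|\;\sum_ix^{(i)}=\beta\Big\}\subseteq P .
\]

Let $X_j$ be the set of all $x\in Q$ for which there is a set $Z$ of at least $j$ bricks equal to $z$, with at most $t$ non-integral bricks outside $Z$. Take $k$ from $(*)$ for $\varrho=\|e\|_\infty+(2D+t)\operatorname{diam}_\infty(R)$, and let $C=D^2+2D+k$. By $(*)$, the set $X_{n-k}$ is nonempty for $n\ge k$. As $X_0\subseteq Q$, the following claim shows that the rank exceeds $\lfloor(n-k)/C\rfloor$.

\medskip\noindent\textbf{Claim:} If $X_j\subseteq Q^{[p]}$, then $X_{j+C}\subseteq Q^{[p+1]}$.

\medskip\noindent\textbf{Proof of the claim:} Let $x\in X_{j+C}$ with its set $Z$, and let $c$ be integral. We need a point $x'\in X_j$ with $\lceil c^Tx'\rceil\le c^Tx$. Call bricks $i,i'$ \emph{equivalent} if $c^{(i)}-c^{(i')}$ is constant on $R$. Choose a maximal family of disjoint inequivalent pairs in $Z$.

Suppose first that there are at least $D$ pairs. Extend $D$ of them to disjoint subsets of $Z$ of size $D$. In each subset, assign $v_1,\dots,v_D$ to the bricks in some order. This preserves the sum of the bricks. The average cost over all orders is the old cost of the subset, which lies in $\frac1D\ZZ$. The cost of each order is an integer, and because of the inequivalent pair these costs are not all equal. So the best order saves at least $\frac1D$. Doing this in all $D$ subsets gives $x'\in X_j$ with $c^Tx'\le c^Tx-1$.

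Otherwise, all but at most $2D$ bricks of $Z$ are equivalent to one brick, whose cost vector we call $c^*$. Consider the remaining bricks of $Z$ and the non-integral bricks outside $Z$. Replace each of these at most $2D+t$ bricks by a vertex of $R$ that minimizes $c^{(i)}-c^*$. By $(*)$, we can restore the sum $\beta$ by changing $k$ of the equivalent bricks. This gives a point $x'\in X_j$, and
\[
 c^Tx'=(c^*)^T\beta+\sum_i(c^{(i)}-c^*)^Tx'^{(i)} .
\]
No term of the sum is larger than the corresponding term for $x$. Every term is an integer, because either $x'^{(i)}$ is integral or $c^{(i)}-c^*$ is constant on $R$. So $\lceil c^Tx'\rceil=c^Tx'\le c^Tx$.
\end{proof}

Both cases of Theorem \ref{thm:nfold} occur. Suppose that $B$ is totally unimodular and $R$ is a cell. Then every integer point of $nR$ is a sum of $n$ integer points of $R$ \cite{BT}. With the notation of the last proof, $nz+e$ lies in $nR$ for every $e\in\Gamma_R$ and every large multiple $n$ of $D$. Hence $\Gamma'=\Gamma_R$, and $B$ is spanning. In contrast, add slack variables to
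\[
 y_1+y_2+y_3\le2,\qquad y_1\le y_2+y_3,\qquad y_2\le y_1+y_3,\qquad y_3\le y_1+y_2 .
\]
The integer points of this tetrahedron are the four $0/1$ vectors with even sum, and they generate a sublattice of index $2$. So the resulting $4\times7$ block is not spanning.

\end{document}
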